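# Chaotic Turing patterns with all seventeen wallpaper symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Ordered Turing patterns in chaotic media have so far been found by simulation. We prove that they exist as stable states of three-species reaction-diffusion systems, and that each of the 17 wallpaper groups occurs as their exact symmetry. Twelve symmetry types coexist in one system on a square torus, and the other five coexist in one system on a hexagonal torus. The kinetics may equal that of Rössler on any prescribed ball and be arbitrarily close to it elsewhere. Every pattern is reached from arbitrarily small perturbations of synchronous chaos, and survives small changes of the equations. For the 13 groups containing a rotation the pattern is localized, and its long-time maximum and its partial synchronization have exactly the prescribed symmetry.

Turing [1] showed that diffusion can turn a uniform steady state into a pattern, and bifurcation theory has since described the most symmetric planforms near onset [2]. Diffusion can also destabilize synchronous chaos at a finite wavelength [3], and chaotic fields can have ordered time averages [4]. Xiao, Yang and Hu [5] simulated a Rössler medium and found localized, symmetric distributions of the long-time maximum, which they named chaotic Turing patterns. They displayed six, each at its own coupling parameters, and attributed the order to partial synchronization. Other forms of chaos in Turing systems were later studied numerically [6]. Rigorous results concern different settings: symmetric attractors of abstract equivariant flows [7], prescribed dynamics in parabolic equations with spatially inhomogeneous terms [8], and chaos created by coupling stable units in a network [9]. We know of no proof that synchronous chaos can give way to a stable, localized chaotic pattern of prescribed symmetry.

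The present work gives such a proof. It uses three species, the fewest that allow chaotic kinetics, and it does not restrict the initial data to a symmetric subspace. The idea is to make two wave numbers unstable. The first builds a lattice of spots, and the second makes their heights slightly unequal. A reaction term that acts only at the tops of the spots then locks the heights into a chosen arrangement.

We consider continuous fields $U=(U_1,U_2,U_3)$, with the supremum norm, that obey

$$\partial_tU=f(U)+g(U)e_1+\mathcal D\Delta U,\qquad f(U)=\big(U_2,\;U_3,\;a(U_1,U_2)+b(U_1,U_2)U_3\big). \tag{1}$$

Here $a,b$ are arbitrary smooth functions and $e_1=(1,0,0)$. The Rössler kinetics

$$\dot u=-v-w,\qquad \dot v=u+Av,\qquad \dot w=uw-Cw+B$$

has this form in the linear coordinates $U=(v,\dot v,\ddot v)$ [10]. Indeed, $u=U_2-AU_1$ and $w=AU_2-U_1-U_3$, so $uw$ is affine in $U_3$. Let $\Omega\subset\mathbb R^3$ be a compact trapping region, on whose smooth boundary $f$ points strictly inward.

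The medium is a torus $\mathbb T=\mathbb R^2/\Lambda$. Its wave vectors $k$ are the integer combinations of two unit vectors at $90^\circ$ (square) or $60^\circ$ (hexagonal). Other sizes follow by rescaling $\mathcal D$. We use two shells $|k|^2=\kappa_0$ and $|k|^2=\kappa_1$.

| Torus | $\kappa_0=m^2$ | $\kappa_1$ | Vectors of shell $\kappa_1$ | Groups $G$ |
|---|---|---|---|---|
| square | $8^2$ | 61 | $(\pm6,\pm5)$, $(\pm5,\pm6)$ | p1, p2, pm, pg, cm, pmm, pmg, pgg, cmm, p4, p4m, p4g |
| hexagonal | $6^2$ | 37 | $\pm(4,3)$, $\pm(3,4)$, $\pm(7,-3)$, $\pm(7,-4)$, $\pm(3,-7)$, $\pm(4,-7)$ | p3, p3m1, p31m, p6, p6m |

Each $G$ is taken in its standard position with translation lattice $\Lambda$. It acts on $\mathbb T$ as a finite group of maps $x\mapsto Ox+y$, where $O$ preserves $\Lambda$ and $2y\in\Lambda$.

**Theorem.** *Fix $f$, $\Omega$, one of the two tori, a ball containing $\Omega$, and a smooth function $\theta(U_1,U_2)>0$ that is constant outside a compact set. Put $S=\mathrm{diag}(\mu^{10},\mu^5,1)$. For all small $\mu>0$ there are a constant matrix $\mathcal D$ with eigenvalues $\mu^{-5},2\mu^{-5},3\mu^{-5}$ and a smooth function $g$ with the following properties. The function $g$ vanishes on the ball, and $g$ and each of its derivatives are $O(\mu^4)$ uniformly on $\mathbb R^3$.*

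*(a) Along every homogeneous orbit in $\Omega$, the shells $\kappa_0,\kappa_1$ are linearly unstable and all other nonzero wave vectors are stable.*

*(b) For every $G$ listed for that torus, Eq. (1) has a forward invariant, asymptotically stable manifold $\mathcal M_G$. It consists of the translates of $G$-invariant fields*

$$U^X(x)=X+\mu^{-2}\theta(X)\,S\,[\Phi_G(x)+O(\mu)],\qquad X\in\Omega. \tag{2}$$

*Each component of $\Phi_G$, and of $U^X$, has symmetry group exactly $G$. On $\mathcal M_G$ the spatial mean $X$ obeys an autonomous equation $\dot X=f(X)+O(\mu)$, with the error measured in $C^1(\Omega)$. Every solution in the basin of $\mathcal M_G$ converges exponentially to a solution on $\mathcal M_G$.*

*(c) The basin of each $\mathcal M_G$ is open, and its closure contains every homogeneous state in $\Omega$.*

*(d) Suppose $G$ is not p1, pm, pg or cm. Then the pattern does not drift. Take any solution in the basin, and let $\ell$ be one of $U_1,U_2,U_3$ (or $u,v,w$ in the Rössler case). After a fixed translation, the distribution*

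$$\ell_M(x)=\limsup_{t\to\infty}\ell(x,t)$$

*has symmetry group exactly $G$. An isometry $\gamma$ satisfies $\ell(\gamma x,t)-\ell(x,t)\to0$ for all $x$ if and only if $\gamma\in G$.*

*(e) Properties (a)–(d) persist under all sufficiently small changes of $\mathcal D$ and all smooth, sufficiently $C^1$-small changes of the kinetics.*

A linear change of species makes the diffusion diagonal, with ratios $1:2:3$. The pattern is modulated by $\theta(X(t))$, so for nonconstant $\theta$ the differences between space points fluctuate with the chaotic orbit.

We begin the proof with the loss of synchronization. Let $N$ be the matrix with $NU=(U_2,U_3,0)$, and set

$$\mathcal D=\mu^{-5}SDS^{-1},\qquad D=\begin{pmatrix}1&0&0\\ d_{21}&2&0\\ d_{31}&d_{32}&3\end{pmatrix}.$$

Since $S^{-1}NS=\mu^{-5}N$, a mode with $|k|^2=\kappa$ is governed by $N-\kappa D$ in the time $\tau=t/\mu^5$. Nilpotent Jacobians were used to produce Turing instabilities, and diffusion matrices were designed for this purpose, in [11]. We have

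$$\det(\lambda-N+\kappa D)=\lambda^3+6\kappa\lambda^2+\big[11\kappa^2+(d_{21}+d_{32})\kappa\big]\lambda+6\kappa^3+(3d_{21}+d_{32})\kappa^2+d_{31}\kappa .$$

First choose

$$d_{21}+d_{32}=\kappa_0\kappa_1,\qquad 3d_{21}+d_{32}=-6(\kappa_0+\kappa_1),\qquad d_{31}=6\kappa_0\kappa_1 .$$

The constant term becomes $6\kappa(\kappa-\kappa_0)(\kappa-\kappa_1)$. No shell lies strictly between the two chosen ones, so this term is positive on every other nonzero shell. The remaining Routh–Hurwitz condition is

$$11\kappa^2+\kappa_0\kappa_1\kappa>(\kappa-\kappa_0)(\kappa-\kappa_1),$$

and it holds for $\kappa\ge1$. Thus all eigenvalues are stable except for a simple zero on each chosen shell. The null vector $(1,\kappa,\kappa(d_{21}+2\kappa))$ there has no zero entry.

Put $c=d_{21}d_{32}-2d_{31}$, which is negative. The third component of $c^{-1}(\lambda-N+\kappa D)^{-1}e_1$ equals

$$\frac{\kappa\,[\kappa d_{21}d_{32}-(\lambda+2\kappa)d_{31}]}{c\,\det(\lambda-N+\kappa D)} .$$

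Its value at $\lambda=0$ off the critical shells, and its residue at $\lambda=0$ on the shell $\kappa_j$, are respectively

$$R(\kappa)=\frac{\kappa}{6(\kappa-\kappa_0)(\kappa-\kappa_1)},\qquad \beta_j=\frac{\kappa_j}{11\kappa_j+\kappa_0\kappa_1}>0. \tag{3}$$

We also write $R$ for the corresponding Fourier multiplier.

Now let $\sigma_0,\sigma_1>0$ be constants, to be fixed below. Change the $d_{ij}$ by $O(\mu^2)$, keeping $d_{21}+d_{32}$ fixed, so that the two critical eigenvalues become $\mu^2\sigma_0$ and $\mu^2\sigma_1$. This is a nonsingular linear system for $3d_{21}+d_{32}$ and $d_{31}$. A perturbation $Sz$ of a homogeneous orbit in $\Omega$ obeys

$$z_\tau=(N-\kappa D)z+O(\mu^5)z,$$

since $g$ will vanish near $\Omega$. The error is smaller than the growth rates $\mu^2\sigma_j$ and than all decay rates. This proves (a).

We turn to the spatial structures. Let $E_0,E_1$ be the real eigenspaces of the two shells, and write $\psi=\psi_0+\psi_1$ in $E=E_0\oplus E_1$. Angle brackets denote the spatial mean. On the square torus $\psi^2$ has no component in $E$. To see this, suppose that three critical wave vectors sum to zero. By parity, none or two of them lie on shell 61. Three vectors of shell 64 cannot sum to zero. Two vectors of shell 61 whose sum is divisible by 8 are opposite, which excludes the other case.

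We may therefore define

$$\mathcal N(\psi)=\tfrac12\langle\psi^2R\psi^2\rangle\ \ \text{(square)},\qquad \mathcal N(\psi)=\tfrac13\langle\psi^3\rangle\ \ \text{(hexagonal)}.$$

The shape of the pattern will follow the flow $\psi'=-\nabla V(\psi)$ of

$$V(\psi)=-\frac\sigma2\langle\psi_0^2\rangle-\mathcal N(\psi)-\frac F{2\delta}\langle\psi_1^2\rangle+\frac{F|\mathbb T|}{4\pi}\Big\langle\omega\Big(\frac{\psi-1}\delta\Big)\Big\rangle, \tag{4}$$

where the gradient refers to the metric $\sum_j\beta_j^{-1}\langle\psi_j^2\rangle$.

**Lemma.** *There are $\sigma,F>0$, $0<\delta<1/4$ and a smooth function $\omega$ supported in $[-2,2]$ such that, for every listed $G$, the following holds. The potential $V$ has a critical point $\psi_G$ with symmetry group exactly $G$. Its Hessian is positive definite apart from the two translation modes. An orbit with $\|\psi\|_\infty<2$ runs from $0$ to the set of translates of $\psi_G$.*

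We shall use one elementary fact twice.

$(*)$ *A group of isometries of $\mathbb T$ that contains $G$ and lies in a sufficiently small neighborhood of $G$ equals $G$.*

Indeed, each element of such a group differs from an element of $G$ by a translation in the group. All these translations are short, and the multiples of a nonzero translation cannot all be short.

*Proof of the Lemma.* Let $\phi$ be the average of $\cos(k\cdot x)$ over the shell $\kappa_0$. It takes its maximum value 1 exactly on the set $Z=(\Lambda/m)/\Lambda$ of $m^2$ spots, and near each spot $z$,

$$\phi(z+x)=1-\tfrac14m^2|x|^2+O(|x|^4).$$

Its symmetry group $\Gamma$ is generated by the translations in $Z$ and the point group of $\Lambda$. Since $m$ is even, $\Gamma$ contains every listed $G$. The $\Gamma$-invariant elements of $E$ are the multiples of $\phi$.

A bar will denote the average over $Z$. The table shows that the vectors of shell $\kappa_1$ are nonzero and pairwise distinct modulo $m$. Hence

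$$\overline{\xi_1}=0,\qquad \overline{\xi_1^2}=\langle\xi_1^2\rangle\qquad(\xi_1\in E_1). \tag{5}$$

In particular, the spot heights determine $\xi_1$.

*Step 1: the lattice of spots.* Let $E_\perp$ be the orthogonal complement of $\phi,\partial_1\phi,\partial_2\phi$ in $E_0$. Its elements vanish on $Z$ together with their gradients. We claim that the Hessian of $\mathcal N$ at $\phi$ is negative definite on $E_\perp$.

On the square torus, $\phi+E_\perp$ consists of the functions $\frac12(1+s)\cos8x_1+\frac12(1-s)\cos8x_2$. On these,

$$32\mathcal N=\tfrac18R(256)\big[(1+s)^4+(1-s)^4\big]+R(128)(1-s^2)^2 .$$

The coefficient of $s^2$ is $\frac32R(256)-2R(128)=\frac1{585}-\frac2{201}<0$.

On the hexagonal torus, $\phi+E_\perp$ consists of the functions $\frac13\sum_{j=1}^3\mathrm{Re}(A_je^{ik_j\cdot x})$, where $\sum k_j=0$, $A_j=1+s_j+is$ and $\sum s_j=0$. There $\mathcal N$ is a positive multiple of $\mathrm{Re}(A_1A_2A_3)$, whose quadratic part is $-\frac12\sum s_j^2-3s^2$. This proves the claim.

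Let $V_0$ be the sum of the first two terms in (4). Fix $\sigma$ so small that the Hessian $Q$ of $V_0$ at $\phi$ is positive definite on $E_\perp$. By symmetry, $dV_0(\phi)\eta=-F\bar\eta$ for all $\eta\in E$, and this defines $F$. Since $\mathcal N(\phi)>0$, we have $F>0$, and the positive ray through $\phi$ is an orbit of $-\nabla V_0$ leaving the origin.

*Step 2: the arrangement of heights.* We show that some $\xi_G\in E_1$ has stabilizer exactly $G$ in $\Gamma$. A vector space is not a finite union of proper subspaces. So it suffices to find, for each $\gamma\in\Gamma\setminus G$, a $G$-invariant function in $E_1$ that is not $\gamma$-invariant. Consider

$$\sum_{\gamma'\in G}\mathrm{Re}\big(\alpha e^{ik\cdot\gamma'x}\big),\qquad |k|^2=\kappa_1,\quad \alpha\in\mathbb C .$$

The point group of $\Lambda$ acts freely on this shell, so the coefficient of $e^{ik\cdot x}$ is nonzero for suitable $\alpha$. Let $G'$ be the point group of $G$, and let $O$ be the linear part of $\gamma$. There are three cases.

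- If $O\notin\pm G'$, then $\gamma$ moves the Fourier support.
- If $O\in G'$, we may take $\gamma$ to be a nonzero translation. The shell generates the whole dual lattice, so $\gamma$ changes the coefficient for some $k$.
- Otherwise $-I\notin G'$, and we may take $\gamma x=-x+y$. The coefficient $\alpha/2$ becomes $\alpha^*e^{-ik\cdot y}/2$, which is different for suitable $\alpha$.

Thus $\xi_G$ exists. We are free to make it as small as we wish.

*Step 3: locking the heights.* Put $K(s)=\int_{-\infty}^s\omega$. For $\xi\in E$ write $r=\bar\xi$ and define

$$W(\xi)=F\Big[\overline{K(\xi)}-r-\tfrac12\langle\xi_1^2\rangle\Big].$$

This function depends only on the projection $r\phi+\xi_1$, and in this step we work in $\mathbb R\phi\oplus E_1$.

Take $\omega=\omega_0+\epsilon\omega_1$. Here $\omega_0$ is smooth, is supported in $[-2,2]$, equals $1+s$ on $[-1,1]$, and is less than 1 for $s<0$. First let $\epsilon=0$. By (5), $W=\text{const}+Fr^2/2$ as long as all values of $\xi$ on $Z$ lie in $[-1,1]$. The line $\xi_1=0$ is invariant, and on it $r'$ is a positive multiple of $1-\omega_0(r)$. The backward orbit of $-\phi/2$ therefore reaches the open set

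$$\mathcal O=\{r<-4,\ \|\xi_1\|_\infty<1\}.$$

Choose all the $\xi_G$ so small that $\|\xi_G\|_\infty<1/4$ and the backward orbits of $\xi_G-\phi/2$ also reach $\mathcal O$.

The values of all the $\xi_G$ on $Z$ form a finite set. Choose a smooth $\omega_1$, supported in $[-1,1]$, that equals $s-s_*$ near each value $s_*$ in this set. In a neighborhood of $\xi_G$ that does not depend on $\epsilon$, (5) gives

$$W=\text{const}+\tfrac F2\Big[(1+\epsilon)r^2+\epsilon\langle(\xi_1-\xi_G)^2\rangle\Big].$$

For $\epsilon>0$, the point $\xi_G$ is thus a nondegenerate minimum. It is approached along a straight orbit $\xi_G+r\phi$, $-r_0\le r<0$, where $r_0<1/2$ is independent of $\epsilon$. When $\epsilon=0$, the backward orbit of $\xi_G-r_0\phi$ passes through $\xi_G-\phi/2$ and reaches $\mathcal O$. By continuous dependence it still reaches $\mathcal O$ for small $\epsilon>0$. Fix one such $\epsilon$ for all $G$.

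*Step 4: the limit $\delta\to0$.* Let $\psi=\phi+\delta\xi+\sqrt\delta\,\zeta$, with $\xi\in\mathbb R\phi\oplus E_1$ and $\zeta\in E_\perp$ bounded. These functions form a slice transverse to the translation orbits. The last term of (4) receives contributions only within distance $O(\sqrt\delta)$ of $Z$. At $x=z+\sqrt\delta\,y$,

$$(\psi-1)/\delta=\xi(z)-\tfrac14m^2|y|^2+O(\sqrt\delta),$$

and the estimate also holds for the derivatives in $(\xi,\zeta)$. Moreover,

$$\int_{\mathbb R^2}\omega\big(s-\tfrac14m^2|y|^2\big)\,dy=4\pi m^{-2}K(s).$$

Summing over the $m^2$ spots and expanding $V_0$, we obtain

$$\delta^{-1}\big[V(\phi+\delta\xi+\sqrt\delta\,\zeta)-V_0(\phi)\big]\longrightarrow W(\xi)+\tfrac12Q(\zeta) \tag{6}$$

in $C^2$ on bounded sets. The same substitution gives

$$dV(\phi+\delta\xi)\longrightarrow dW(\xi) \tag{7}$$

uniformly for $\xi$ in bounded subsets of the whole of $E$.

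By (6), $V$ has on the slice a unique critical point $\psi_G$ near $(\xi_G,0)$, and it is a nondegenerate minimum there. Translation invariance makes it a critical point on $E$. Uniqueness makes it $G$-invariant. Its $E_0$ component tends to $\phi$, and its $E_1$ component divided by $\delta$ tends to $\xi_G$. Its symmetries therefore lie near $G$, and $(*)$ shows that they form exactly $G$.

*Step 5: the connecting orbit.* Take $r_1\in(0,r_0)$ small and independent of $\delta$, and start at $\phi+\delta(\xi_G-r_1\phi)$. By (6), this point lies in a component of a sublevel set of the slice on which $V$ is strictly convex. The translates of that component form a forward invariant tube, whose only critical points are the translates of $\psi_G$. The forward orbit converges to them.

Backward in time, (7) shows that $\xi=(\psi-\phi)/\delta$ follows the flow of $W$, with time rescaled by $\delta$. By Step 3 it reaches a point where $\max\psi_0<1-4\delta$ and $\|\psi_1\|_\infty<\delta$. There the last term of (4) vanishes. Without that term $E_0$ is invariant, so

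$$\psi_1'=(F\beta_1/\delta)\,\psi_1+O(\|\psi_1\|_\infty).$$

Hence $\|\psi_1\|_\infty$ decreases backward. For any fixed time, $\psi_0$ follows the ray of Step 1 to within $O(\delta)$. The vector field on that ray is a positive multiple of $\phi$, so $\max\psi_0$ decreases backward too. The last term of (4) thus stays zero. The orbit enters a fixed small ball in which the origin repels uniformly in $\delta$, and it tends to $0$. Fixing a small $\delta$ completes the proof. ∎

We now realize this flow in the chaotic medium. Set $\sigma_0=\sigma\beta_0$ and $\sigma_1=F\beta_1/\delta$. Let $\iota=1$ on the square torus and $\iota=0$ on the hexagonal torus. Choose smooth compactly supported functions $q$ and $\chi$, with $q(s)=s^2$ for $|s|\le3$ and $\chi(U_3)=1$ near the prescribed ball. Define

$$g(U)=\frac{\mu^4\theta}{c}\,\big(1-\chi(U_3)\big)\big[\iota q(s)+\mu h(s)\big],\qquad s=\frac{\mu^2U_3}{\theta}, \tag{8}$$

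$$h(s)=(1-\iota)q(s)-\frac{F|\mathbb T|}{4\pi\delta}\,\omega'\Big(\frac{s-1}{\delta}\Big),$$

where $\theta=\theta(U_1,U_2)$. This $g$ has the support and size stated in the Theorem.

Write $U=X+\mu^{-2}\theta(X)Sz$ with $\langle z\rangle=0$. Let $\Pi$ subtract the spatial mean, and put $\mathcal L=N+D\Delta$. From here on, error terms in differential equations are measured in $C^1$ on bounded sets of the dynamical variables. Equation (1) becomes

$$X_\tau=\mu^5\big[f(X)+O(\mu)\big],\qquad z_\tau=\mathcal Lz+c^{-1}e_1\Pi\big[\mu\iota q(z_3)+\mu^2h(z_3)\big]+O(\mu^3). \tag{9}$$

The errors are accounted for as follows.

- The deviations of $U_1,U_2$ from their means are $O(\mu^3)$, while that of $U_3$ is $O(\mu^{-2})$. Since $f$ is affine in $U_3$, this gives $\langle f(U)\rangle=f(X)+O(\mu)$.
- The third component of $f$, and the time derivative of $\theta(X)$, contribute $O(\mu^5)$ to $z_\tau$.
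- We have $s=z_3+O(\mu^2)$ and $\theta(U_1,U_2)/\theta(X)=1+O(\mu^3)$.
- On the support of $\chi$ we have $s=O(\mu^2)$, and $q,h$ vanish quadratically at $0$. Differentiating $\chi$ costs a factor $\mu^{-2}$. So the terms containing $\chi$ contribute $O(\mu^3)$ to $z_\tau$.

We use the standard invariant manifold theorem [12] in the following form. Let

$$p'=n_1(p,Y),\qquad Y'=\mathcal BY+n_2(p,Y),$$

where $p$ is finite dimensional, $Y$ lies in a Banach space, and $\|e^{\tau\mathcal B}\|\le c_1e^{-c_2\tau}$. Suppose $n_1,n_2$ are smooth and have $C^1$ norms at most $\nu$, with $\nu$ small in terms of $c_1,c_2$. Then the complete orbits with bounded $Y$ form an invariant graph $Y=Y(p)$ of $C^1$ norm $O(\nu)$. The graph is stable, and every orbit converges exponentially to an orbit on it. By its characterization, it inherits every symmetry of the equations.

Let $J\psi$ be the element of the critical spectral subspace of $\mathcal L$ whose third component is $\psi\in E$. On the complementary subspace of mean-zero fields, $e^{\tau\mathcal L}$ decays exponentially in the supremum norm, uniformly in $\mu$. For $\tau\le1$ it is bounded, because $D$ is diagonalizable with positive eigenvalues. For $\tau\ge1$ one sums the Fourier series, whose modes decay at rates at least a constant times $\kappa$. With $Y$ in this stable subspace, put

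$$z=J\psi+\mu\big(H(\psi)+Y\big),\qquad H(\psi)=-\iota c^{-1}\mathcal L^{-1}e_1\Pi\psi^2 .$$

When $\iota=1$, the function $\Pi\psi^2$ lies on noncritical shells. So $H$ is well defined, and (3) gives $H_3=\iota R\psi^2+O(\mu^2)$.

Let $P_\beta$ project onto $E$ and multiply the component in $E_j$ by $\beta_j$. By (4),

$$-\nabla V(\psi)=\sigma_0\psi_0+\sigma_1\psi_1+P_\beta\big[2\iota\psi R\psi^2+h(\psi)\big]\qquad(\|\psi\|_\infty\le3).$$

Now substitute into (9), for $\|\psi\|_\infty\le5/2$, and use the residues (3). The term of order $\mu$ has no critical component, and $H$ cancels it in the stable component. We find

$$\psi_\tau=\mu^2\big[-\nabla V(\psi)+2\iota P_\beta(\psi Y_3)\big]+O(\mu^3),\qquad Y_\tau=\mathcal LY+O(\mu).$$

Cut off the right-hand sides, other than $\mathcal LY$, outside a bounded neighborhood of $X\in\Omega$, $\|\psi\|_\infty\le2$, $Y=0$. Use an isometry-invariant cutoff in $\psi$. Cut off $Y$ pointwise and project it back to the stable subspace, which is a smooth and equivariant operation. The invariant manifold theorem, with $p=(X,\psi)$, gives a graph $Y=O(\mu)$. On it, in the time $t'=\mu^2\tau$,

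$$\frac{dX}{dt'}=\mu^3\big[f(X)+O(\mu)\big],\qquad \frac{d\psi}{dt'}=-\nabla V(\psi)+O(\mu). \tag{10}$$

The region $\Omega$ is still trapping. Translation symmetry forces $Y$ and $d\psi/dt'$ to vanish at $\psi=0$, so the graph contains the homogeneous states.

Near the translates of $\psi_G$, write $\psi(x)=(\psi_G+\eta)(x-y)$, with $\eta$ orthogonal to $\partial_1\psi_G$ and $\partial_2\psi_G$. The equations for $(X,\eta)$, and the velocity of $y$, do not depend on $y$. By the Lemma,

$$d\eta/dt'=\mathcal B\eta+O(|\eta|^2)+O(\mu)$$

with a stable matrix $\mathcal B$. Hence all solutions in a tube of fixed width enter the region $|\eta|=O(\mu)$.

Rescale $\eta$ by $\sqrt\mu$, cut off, and apply the invariant manifold theorem again, now with $p=X$. It gives an attracting graph $\eta=\eta_G(X)$ that is $O(\mu)$ in $C^1$. The group $G$ acts on $\eta$ and fixes $X$, so each $\eta_G(X)$ is $G$-invariant. Exponential convergence in $(X,\eta)$ gives exponential convergence of the velocities of $y$. The positions therefore also converge, after a constant shift of the limiting solution.

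This produces $\mathcal M_G$ and formula (2), with $\Phi_G=J\psi_G$ evaluated at $\mu=0$. Each component of $\Phi_G$ is obtained by multiplying the two shell components of $\psi_G$ by nonzero constants, so its symmetry group is exactly $G$. This proves (b), except for the exact symmetry of $U^X$, which we check together with (d).

Next we show that the patterns grow out of synchronous chaos. Their basins are open because each $\mathcal M_G$ attracts a neighborhood. Choose $\rho>0$ so small that $|\psi|$ increases exponentially under (10) whenever $0<|\psi|\le\rho$. The connecting orbit of the Lemma meets the sphere $|\psi|=\rho$ at a point $\psi^*$. For small $\mu$ and every $X\in\Omega$, the solution of (10) through $(X,\psi^*)$ follows that orbit into the attracting tube. So it lies in the basin of $\mathcal M_G$.

Fix $X_0\in\Omega$ and $0<\rho'<\rho$. Every solution starting at $(X_0,\psi)$ with $|\psi|=\rho'$ crosses $|\psi|=\rho$ transversally. The map from the initial $\psi$ to its value at the crossing is continuous, and the flow gives a homotopy from it to radial scaling. It has degree one and is therefore onto. Thus one of these solutions crosses at $\psi^*$ and lies in the basin. Letting $\rho'\to0$ proves (c).

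We come to localization and partial synchronization. At a $G$-invariant state, the velocity of $y$ is fixed by the point group of $G$, as in the general theory of drift along group orbits [13]. Every wallpaper group other than p1, pm, pg and cm contains a nontrivial rotation, and then this velocity is zero. After a fixed translation, a solution on $\mathcal M_G$ is then $G$-invariant for all time, and so is $\ell_M$.

It remains to exclude further symmetries. By (2), at each time,

$$\ell(x,t)-\ell(x',t)=c_\ell\,\theta(X(t))\,\big[\Phi(x)-\Phi(x')+O(\mu)\big]. \tag{11}$$

Here $c_\ell\ne0$ is a constant depending on $\mu$, and $\Phi$ is a component of $\Phi_G$. Fix a neighborhood of $G$ as in $(*)$. By compactness, $\|\Phi\circ\gamma-\Phi\|_\infty$ has a positive lower bound for $\gamma$ outside it.

For each such $\gamma$ and small $\mu$, (11) gives a point $x$ at which $\ell(\gamma x,t)-\ell(x,t)$ keeps one sign and stays away from zero. So $\gamma$ preserves neither a snapshot nor $\ell_M$, and it does not synchronize the field. By $(*)$, the symmetry group of a snapshot, that of $\ell_M$, and the group of synchronizing isometries all equal $G$. The argument for a snapshot also applies to the four drifting groups. Solutions in the basin converge uniformly to solutions on $\mathcal M_G$, so (b) and (d) follow.

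For (e), fix $\mu$. A sufficiently small change of the kinetics is absorbed in the error terms of (9). A sufficiently small change of $\mathcal D$ preserves the semigroup bound and moves the critical eigenvalues and projections by less than $\mu^3$. Both changes preserve the symmetry of the equation, so the whole argument applies again. ∎

Finally we verify that the motion is chaotic. Hyperbolic sets persist, up to topological equivalence, under $C^1$-small changes of a flow [14]. By (b), every hyperbolic set of the kinetics inside $\Omega$ thus reappears in the motion of the spatial mean on every $\mathcal M_G$.

**Corollary.** *(i) For the Rössler kinetics with $A=B=0.2$ and $C=5.7$, the region $\Omega$ can be chosen so that every $\mathcal M_G$ carries, modulo translations, a hyperbolic set of positive topological entropy.*

*(ii) For suitable $a,b$ and $\Omega$, the attractor in every $\mathcal M_G$ is, modulo translations, a suspended Plykin attractor. It is uniformly hyperbolic and transitive, and it has sensitive dependence on initial data. This holds for an open set of three-species reaction-diffusion systems.*

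*Proof.* For the parameters in (i), a Poincaré map has a compact trapping region containing a uniformly hyperbolic set with symbolic dynamics of positive entropy. This is a published computer-assisted theorem [15]. A smooth Lyapunov function for the resulting attracting set [16] supplies $\Omega$.

For (ii) we need kinetics of the form (1) with a Plykin attractor [17]. We first claim that the transition maps, over a fixed time interval, of equations

$$p''=a_1(s,p)+b_1(s,p)\,p' \tag{12}$$

approximate any orientation-preserving diffeomorphism of the $(p,p')$ plane in $C^1$ on compact sets. The argument is a real version of the shear construction in [18].

Short strong pulses approximate every kick $(p,p')\mapsto(p,\,e^{b_2(p)}p'+a_2(p))$. A short free flight, placed between kicks that stretch and restore $p'$, gives any shear $(p,p')\mapsto(p+\alpha p',p')$ with $\alpha>0$. Products of these shears and linear kicks exhaust $SL_2(\mathbb R)$. Any unused time can be spent in free flight and undone by such a product.

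Conjugating kicks by $SL_2(\mathbb R)$ gives the flows of the fields $l^je$ and $l^jl_1e$, where $e$ is a vector and $l,l_1$ are linear forms with $l(e)=0$. Powers of linear forms span all polynomials. So fields of the first kind span the divergence-free polynomial fields, and fields of the second kind supply every polynomial divergence. The product formula for flows then approximates every isotopy starting at the identity. This proves the claim.

Now start from $a=-U_1-U_2$, $b=-1$, which has the periodic orbit $(\sin t,\cos t,-\sin t)$. In the window $|U_1|\le1/2$, $U_2>0$, use $s=U_1$ as time and put $p=U_2^2/2$. Then

$$p'=U_3,\qquad p''=(a+bp')/\sqrt{2p}.$$

Measure $p$ from the periodic orbit in units of a small length. By changing $a,b$ inside the window we can impose any equation (12) on a given bounded range of the new variable. We join it smoothly to the original equation over short end intervals.

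As the unit of length shrinks, the passage around the rest of the orbit tends in $C^1$ to a linear orientation-preserving map $T_0$. Choose the transition through the window to approximate an orientation-preserving planar Plykin map followed by $T_0^{-1}$. The return map is then $C^1$-close to the Plykin map and has an equivalent hyperbolic attractor. Take $\Omega$ to be a trapping neighborhood of its suspension [16]. Parts (b) and (e) of the Theorem complete the proof. ∎

To conclude, stable chaotic Turing patterns exist with all 17 plane symmetries, and 13 of these types are proved to be localized. They coexist at fixed parameters and arise from arbitrarily small perturbations of synchronous chaos. The link between localization and partial synchronization proposed in [5] holds exactly for them. The construction uses strong cross-diffusion in the Rössler variables and a small reaction term acting far from the homogeneous attractor, so it does not validate the particular simulations of [5]. Our patterns vary chaotically in mean and amplitude while nearly keeping their shape. We have not estimated the sizes of their basins, and for p1, pm, pg and cm we have not excluded drift. It remains open to prove the existence of such patterns for the unmodified Rössler equations with diagonal diffusion.
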